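\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

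\begin{document}
\begin{center}
{\bf\Large The range of validity of the\\[2mm]
implicit function theorem over valued fields}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gl\"ockner's implicit function theorem for $C^k$-maps requires a Banach
range space, which must have finite dimension if $k=1$. We show that
neither restriction is necessary, without adding any hypothesis on the map.
Over $\C$, the theorem holds for a class of Fr\'echet spaces that contains
a non-normable space recently constructed by J.~and P.~Bonet.
Over densely valued ultrametric fields, it holds for $k=1$ and metrizable
parameter spaces on $\ell^\infty$ and on all spherically complete Banach
spaces. We then determine exactly for which $k$ and which Fr\'echet spaces
the theorem holds, over all complete ultrametric fields and, for separable
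spaces, over~$\R$. Finally, we construct a Keller $C^1_c$-map of real
Hilbert space whose differentials are invertible and almost isometric, but
which is nowhere locally injective.
\end{abstract}

\section*{Introduction}
Consider an equation $f(p,y)=0$, where the parameter $p$ lies in a
topological vector space~$E$ over a valued field, and both $y$ and $f(p,y)$
lie in a space~$F$. Differentiability is understood in the sense of
\cite{BGN}; over $\R$ and $\C$ this is Keller's $C^k_c$-calculus.
Improving on~\cite{IMP}, Gl\"ockner~\cite{G} proved that a $C^k$-equation
with invertible partial differential has a local $C^k$-solution if $F$ is a
Banach space and $k\geq 2$. He obtained the case $k=1$ if $\dim F<\infty$,
or under stronger differentiability assumptions. The version in the recent
book \cite[Theorem~2.3.34]{GN} again assumes a Banach space and $k\geq2$.
The known theorems for other Fr\'echet spaces impose estimates on~$f$, such
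as tame estimates \cite{Ham,Eke} or metric estimates~\cite{Met}.\\[3mm]
We ask for which $F$ and $k$ the theorem holds \emph{with no further
condition on~$f$}. The field $\K$ will be $\R$, $\C$, or a complete
ultrametric field with valuation ring~$\bO$. Two classes of spaces occur in
the answer.

A complex Fr\'echet space $F$ with seminorms
$\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$ will be called \emph{rigid} if it
has a continuous norm and the following two properties.
\begin{itemize}
\item[(S)] Every $T\in\cL(F)$ has the form $\mu\id_F+B$, where $\mu\in\C$
and $B$ maps some $0$-neighborhood to a bounded set.
\item[(P)] For every $a$ there is $b\geq a$ such that the dual norms
$\|\cdot\|_c^*$, $c\geq b$, are all equivalent on the space of
$\|\cdot\|_a$-continuous functionals.
\end{itemize}
Property (P) says that $F$ is a prequojection; it is the negation of a
condition of Bellenot and Dubinsky~\cite{BD}. Complex Banach spaces are
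rigid. A separable, non-normable rigid space is constructed in the preprint
\cite[Theorem~1.1 and Remark~4.4]{BB}. We use that preprint only to know
that such a space exists.

An ultrametric Banach space $F$ will be called a \emph{Dini space} if every
increasing sequence of open $\bO$-submodules with union~$F$ has a member
which contains the unit ball. If $|\K^\times|$ is dense in $]0,\infty[$,
then $\ell^\infty(\K)$ and all spherically complete Banach spaces are Dini
spaces (Proposition~\ref{examples}).\\[3mm]
{\bf Theorem A (Implicit Function Theorem).}
\emph{Let $E$ be a topological $\K$-vector space, $P\sub E$ a subset with
dense interior, $V\sub F$ an open set and $f\colon P\times V\to F$ a
$C^k$-map, where $k\in\N\cup\{\infty\}$. Write $f_p:=f(p,\cdot)$, and let
$(p_0,y_0)\in P\times V$ satisfy $f_{p_0}'(y_0)\in\GL(F)$. Assume that one
row of the following table applies.}
\begin{center}
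\begin{tabular}{||c|c|c|c|c||}\hline\hline
$\K$ & $F$ & $E$ & $k$ & \\ \hline\hline
arbitrary & Banach & arbitrary & $\geq 2$ & \cite{G}\\ \hline
arbitrary & $\dim F<\infty$ & arbitrary & $\geq1$ & \cite{G}\\ \hline
$\C$ & rigid Fr\'echet & arbitrary & $\geq 1$ & new\\ \hline
ultrametric & Dini & metrizable & $\geq 1$ & new\\ \hline\hline
\end{tabular}
\end{center}
\emph{Then $\xi(p,y):=(p,f(p,y))$ restricts to a $C^k$-diffeomorphism from
an open neighborhood of $(p_0,y_0)$ onto an open subset of $P\times F$. In
particular, if $f(p_0,y_0)=0$, then there are open neighborhoods $P_0$ of
$p_0$ and $V_0$ of $y_0$ such that the zero set of $f$ in $P_0\times V_0$
is the graph of a $C^k$-map $P_0\to V_0$.}\\[3mm]
The first two rows are \cite[Theorem~5.13 and Remark~C.4]{G}. The third
yields a non-normable Fr\'echet space on which the holomorphic inverse
function theorem holds in its classical form. The fourth applies, for
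example, to $C^1$-maps on the space of bounded analytic functions on the
open unit disc of~$\C_p$, which is isometric to $\ell^\infty(\C_p)$.\\[3mm]
One would like to know all cases in which the theorem holds. Say that $E$
is \emph{admissible for $(F,k)$} if the last sentence of Theorem~A is true
for all $P$, $V$, $f$ and $(p_0,y_0)$ as in its first two sentences. Over
ultrametric fields, and for separable real spaces, the table is
complete.\\[3mm]
{\bf Theorem B (Necessity of the Hypotheses).}
\emph{Let $F$ be a Fr\'echet space over a complete ultrametric field, or a
separable real Fr\'echet space.}
\begin{itemize}
\item[(a)] \emph{Let $2\leq k\leq\infty$. All $E$ are admissible for
$(F,k)$ if and only if $F$ is normable.}
\item[(b)] \emph{All metrizable $E$ are admissible for $(F,1)$ if and only
if $F$ is a Dini space $($ultrametric case$)$, resp., $\dim F<\infty$
$($real case$)$.}
\item[(c)] \emph{All $E$ are admissible for $(F,1)$ if and only if
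$\dim F<\infty$.}
\end{itemize}
\emph{If the condition in {\rm(a)} or {\rm(b)} fails, then already $E=\K$
is not admissible.}\\[3mm]
Thus the implicit function theorem characterizes Banach spaces in these
settings, but not over~$\C$. The space of~\cite{BB} exists over both $\R$
and $\C$; the theorem fails for the real space and holds for the complex
one. Related results of Smolyanov~\cite{Smo} and Prostov~\cite{Pro} concern
the differentiability of an inverse map which is assumed to exist. That the
$C^1$-theorem fails in real Hilbert space is well known; see
\cite[Appendix~D.7]{AKM} and \cite[Example~4.1]{HZ}, the latter based
on~\cite{AS}.\\[3mm]
One might hope to repair the real $C^1$-theorem by assuming that all
differentials are invertible, with uniformly bounded inverses. Solutions
then exist~\cite{Eke}, and there are continuous local right
inverses~\cite{ES}. Hamamdjiev and Zlateva \cite[Theorem~5.1]{HZ} prove
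bijectivity under the additional assumption that
$\limsup_{x'\to x}\|f'(x')-f'(x)\|<\|f'(x)^{-1}\|^{-1}$ for all~$x$. Our
last result shows that this assumption cannot be omitted.\\[3mm]
{\bf Theorem C.}
\emph{For each $\ve>0$, there is a $C^1$-map $f\colon\ell^2\to\ell^2$ of
real Hilbert space such that $f'(x)$ is invertible and
$\|f'(x)^{\pm1}\|\leq1+\ve$ for all~$x$, while
$f={\rm pr}_2\circ\Phi$ for a homeomorphism
$\Phi\colon\ell^2\to\R\times\ell^2$. In particular, $f$ is not injective on
any non-empty open set.}\\[3mm]
Two questions remain open. We do not determine all complex Fr\'echet spaces
for which the theorem holds. Over $\R$, our proof of Theorem~B omits the
non-separable, non-normable prequojections with a continuous norm (and no
other spaces).\\[3mm]
{\bf Structure of the article.}
Section~\ref{secprel} fixes notation and states the results we quote.
Section~\ref{secreg} reduces the $C^k$-property of an inverse to conditions
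of first order. The new rows of Theorem~A are proved in
Sections~\ref{secdini} and~\ref{seccx}, Theorem~B in Section~\ref{secnec},
and Theorem~C in Section~\ref{sechilb}.

\section{Preliminaries and basic facts}\label{secprel}
Absolute values are non-trivial and topological vector spaces are
Hausdorff. Over an ultrametric field, all norms and seminorms are assumed
ultrametric. We fix $\tau\in\K$ with $0<|\tau|\leq\frac14$. In a normed
space, $\wb B_r$ is the closed ball of radius $r$ around~$0$.

For a Fr\'echet space $F$ with seminorms
$\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$, we put
$U_n:=\{y\colon\|y\|_n\leq1\}$ and let $F_n$ be the Banach space associated
with $\|\cdot\|_n$. For linear $T\colon F\to F$, we write
$\|T\|_{m,c}:=\sup\{\|Tu\|_m\colon u\in U_c\}\in[0,\infty]$.

\begin{numba}
Let $U\sub E$ have dense interior. Put
$U^{[1]}:=\{(x,h,t)\in U\times E\times\K\colon x+th\in U\}$, and let
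$U^{]1[}$ be the subset on which $t\neq0$. A continuous map
$f\colon U\to F$ is $C^1$ if
\[
f^{]1[}(x,h,t):=t^{-1}(f(x+th)-f(x))
\]
extends continuously from $U^{]1[}$ to a map $f^{[1]}$ on $U^{[1]}$. It is
$C^k$ if moreover $f^{[1]}$ is $C^{k-1}$; we put
$f^{[k]}:=(f^{[1]})^{[k-1]}$. The map $f'(x)h:=f^{[1]}(x,h,0)$ is linear
in~$h$. Compositions of $C^k$-maps are $C^k$, with
\[
(g\circ f)^{[1]}(x,h,t)=g^{[1]}\big(f(x),f^{[1]}(x,h,t),t\big).
\]
\end{numba}

\begin{numba}\label{facts}
We use the following facts, for a Fr\'echet space $F$.
\begin{itemize}
\item[(a)] The set $U^{[1]}$ has dense interior, and $U^{]1[}$ is dense in
it. A continuous map $f$ is $C^1$ if $f^{]1[}$ has a limit at each point
$(x,h,0)$ \cite[Lemmas~1.2 and~3.7]{G}.
\item[(b)] If $\K\in\{\R,\C\}$ and $U$ is open, then $f$ is $C^1$ if and
only if it is continuous and its directional derivatives exist and are
jointly continuous in point and direction \cite[Proposition~7.4]{BGN}. For
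$\K=\C$, such maps are holomorphic, so the Cauchy formulas hold and Taylor
series converge pointwise on balanced neighborhoods inside~$U$
(see~\cite{Din}).
\item[(c)] If $f\colon P\times V\to F$ is $C^1$, $(p_0,y_0)\in P\times V$
and $m\in\N$, then $y_0$ has a neighborhood on which
$\|f_p-f_{p_0}\|_m\to0$ uniformly as $p\to p_0$. This follows from the
Lipschitz continuity of $C^1$-maps \cite[Lemma~2.5\,(c)]{G}.
\item[(d)] Let $F$ be a Banach space, $Q$ a topological space, $B\sub F$ an
open ball and $f\colon Q\times B\to F$ continuous. Suppose that
$A\in\GL(F)$ and $\sup_{p}\Lip(f_p-A)<\|A^{-1}\|^{-1}$. Then
$(p,y)\mapsto(p,f(p,y))$ is a homeomorphism onto an open subset of
$Q\times F$, and the maps $f_p^{-1}$ have a common Lipschitz constant
\cite[Theorems~5.3 and~5.10]{G}.
\end{itemize}
\end{numba}

\section{Differentiability of inverse maps}\label{secreg}
The next result replaces the differentiable dependence of fixed points used
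in~\cite{G}, and needs no norm on~$F$. As in \cite[Theorem~4.7]{G}, the
induction is based on an equation satisfied by the difference quotients of
the solution.

\begin{prop}\label{crit}
Let $F$ be a Fr\'echet space, $P\sub E$ a subset with dense interior,
$\Omega\sub P\times F$ an open set and $f\colon\Omega\to F$ a $C^k$-map,
$k\geq1$. Suppose that $\xi(p,y):=(p,f(p,y))$ maps $\Omega$
homeomorphically onto an open set $W\sub P\times F$, and write
$\xi^{-1}(p,w)=(p,\psi(p,w))$. Suppose also:
\begin{itemize}
\item[\rm(i)] $f_p'(y)$ is surjective for all $(p,y)\in\Omega$.
\item[\rm(ii)] For each $m$, each point of $W$ has a neighborhood on which
an estimate $\|\psi(p,w)-\psi(p,w')\|_m\leq C\|w-w'\|_c$ holds, for some
$c$ and~$C$.
\end{itemize}
Then $\psi$ is $C^k$.
\end{prop}
\begin{proof}
Let $k=1$. Given $(p_1,w_1)\in W$ and $(q_1,u_1)\in E\times F$, put
$y_1:=\psi(p_1,w_1)$. By~(i), there is $v\in F$ with
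$f'(p_1,y_1)(q_1,v)=u_1$. Let $((p,w),(q,u),t)\in W^{]1[}$ tend to
$((p_1,w_1),(q_1,u_1),0)$, and put $y:=\psi(p,w)$. Eventually
$(p+tq,y+tv)\in\Omega$, and
\[
\tilde u:=f^{[1]}((p,y),(q,v),t)\to u_1 .
\]
Since $f(p+tq,y+tv)=w+t\tilde u$, we have
\[
\psi^{]1[}((p,w),(q,u),t)-v
=t^{-1}\big(\psi(p+tq,w+tu)-\psi(p+tq,w+t\tilde u)\big).
\]
By (ii), the seminorm $\|\cdot\|_m$ of this vector is eventually at most
$C\|u-\tilde u\|_c$, which tends to~$0$. Hence $\psi$ is $C^1$,
by~\ref{facts}\,(a).

Now let $2\leq k<\infty$, and assume the proposition for $k-1$. Then $\psi$
is $C^{k-1}$. The set $P_1$ of all $\sigma=(p,w,q,t)$ with $(p,w)\in W$ and
$p+tq\in P$ is open in $P^{[1]}\times F$ (up to the order of factors), so it
has dense interior. Define
\[
f_1(\sigma,v):=f^{[1]}((p,\psi(p,w)),(q,v),t),\qquad
\psi_1(\sigma,u):=\psi^{[1]}((p,w),(q,u),t)
\]
on the open subsets $\Omega_1$ and $W_1$ of $P_1\times F$ given by
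$(p+tq,\psi(p,w)+tv)\in\Omega$ and $(p+tq,w+tu)\in W$, respectively. The
map $f_1$ is $C^{k-1}$. By the Chain Rule for $\xi$ and $\xi^{-1}$, the map
$(\sigma,v)\mapsto(\sigma,f_1(\sigma,v))$ is a homeomorphism
$\Omega_1\to W_1$ with inverse $(\sigma,u)\mapsto(\sigma,\psi_1(\sigma,u))$.

The differential of $f_1(\sigma,\cdot)$ at $v$ is
$f'_{p+tq}(\psi(p,w)+tv)$, so $f_1$ satisfies~(i). For $t\neq0$,
\[
\psi_1(\sigma,u)-\psi_1(\sigma,u')
=t^{-1}\big(\psi(p+tq,w+tu)-\psi(p+tq,w+tu')\big).
\]
Thus (ii) for $\psi$ gives (ii) for $\psi_1$, first for $t\neq0$ and then
for $t=0$ by density. By induction, $\psi_1$ is $C^{k-1}$. Hence $\psi$
is~$C^k$.
\end{proof}

\section{{\boldmath$C^1$}-maps on Dini spaces}\label{secdini}
In this section, $\K$ is ultrametric. In terms of Minkowski functionals,
the Dini property says that a decreasing sequence of continuous seminorms
which tends to $0$ pointwise does so uniformly on the unit ball. We show
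that it turns the $C^1$-property into strict differentiability, uniformly
in the parameter.

\begin{la}\label{strict}
Let $F$ be a Dini space, $E$ be metrizable and $f\colon P\times V\to F$ be
$C^1$. Let $(p_0,y_0)\in P\times V$ and $A:=f_{p_0}'(y_0)$. For each
$\ve>0$, there are a neighborhood $Q$ of $p_0$ and a ball $B$ around $y_0$
such that $\Lip((f_p-A)|_B)\leq\ve$ for all $p\in Q$.
\end{la}
\begin{proof}
Assume that $y_0=0$, and put $G(p,y,h,t):=(f_p-A)^{[1]}(y,h,t)$. Then $G$
is continuous and $G(p_0,0,h,0)=0$ for all $h$. Let
$Q_1\supseteq Q_2\supseteq\cdots$ be a basis of neighborhoods of~$p_0$. For
$n$ so large that $\wb B_{1/n}\sub V$, let $M_n$ be the set of all
$h\in\wb B_n$ such that
\[
\|G(p,y,h,t)\|\leq\ve|\tau|\quad
\mbox{whenever $p\in Q_n$, $\|y\|\leq 1/n$, $|t|\leq 1/n^2$.}
\]
Here $\|y+th\|\leq1/n$, by the ultrametric inequality. The identities
\begin{align*}
G(p,y,h+h',t)&=G(p,y,h,t)+G(p,y+th,h',t),\\
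G(p,y,sh,t)&=s\,G(p,y,h,st)
\end{align*}
therefore show that $M_n$ is an $\bO$-module. These modules increase
with~$n$. Their union is $F$, by continuity of $G$ at the points
$(p_0,0,h,0)$. By continuity at $(p_0,0,0,0)$, they contain a ball, and
hence are open, for large~$n$. Thus $\wb B_1\sub M_n$ for some~$n$.

Let $p\in Q_n$, and let $y\neq z$ have norm at most $|\tau|/n^2$. Choose
$t$ with $|\tau t|<\|z-y\|\leq|t|$. Then $|t|\leq1/n^2$ and
\[
\|f_p(z)-f_p(y)-A(z-y)\|=|t|\,\|G(p,y,t^{-1}(z-y),t)\|\leq\ve\|z-y\|,
\]
as required.
\end{proof}

\noindent{\bf Proof of Theorem A, fourth row.}
Apply Lemma~\ref{strict} with $\ve<\|A^{-1}\|^{-1}$, and then
\ref{facts}\,(d). Since $\|f_p'(y)-A\|\leq\ve$ on $Q\times B$, the
differentials $f_p'(y)$ are invertible. Hence Proposition~\ref{crit}
applies.\Punkt\medskip

The examples come from a gliding hump argument. Compare the results in
\cite[Chapter~5]{Roo} on operators from $\ell^\infty$ to $c_0$ over densely
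valued fields.

\begin{prop}\label{examples}
If $|\K^\times|$ is dense in $]0,\infty[$, then $\ell^\infty(\K)$ and every
spherically complete Banach space over $\K$ are Dini spaces.
\end{prop}
\begin{proof}
Let $F$ be one of these spaces. Suppose that $M_1\sub M_2\sub\cdots$ are
open $\bO$-submodules with union $F$, none of which contains $\wb B_1$. Then
\[
r:=\sup\{\rho\colon\wb B_\rho\sub M_m\mbox{ for some }m\}\in\;]0,1].
\]
By density, there are $a_n\in\K$ with $|a_1|>|a_2|>\cdots>1$. Choose reals
$\rho_n$ with $\rho_{n-1}>|a_n|r>\rho_n$ for all $n\geq1$. If
$F=\ell^\infty(\K)$, let $D_n$ be the set of all $h\in\wb B_{\rho_0}$ with
$h(i)=0$ for $i\geq n$; it lies in a finitely generated $\bO$-module. In
the other case, put $D_n:=\{0\}$.

We choose $m_1<m_2<\cdots$ and $v_1,v_2,\ldots\in F$ recursively. Take
$m_n$ so large that $N_n:=a_nM_{m_n}$ contains $\wb B_{\rho_n}$, $D_n$ and
$v_1,\ldots,v_{n-1}$. Since $\rho_{n-1}>|a_n|r$, there is
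$v_n\in\wb B_{\rho_{n-1}}\setminus N_n$.

The sums $s_n:=v_1+\cdots+v_n$ satisfy $\|s_n\|\leq\rho_0$, and
$\|s_i-s_n\|\leq\rho_n$ for $i\geq n$. If $F$ is spherically complete,
choose $u$ in all of the nested balls $s_n+\wb B_{\rho_n}$. If
$F=\ell^\infty(\K)$, define $u(i):=s_i(i)$. In both cases,
$u-s_n\in D_n+\wb B_{\rho_n}\sub N_n$ for all~$n$. Hence $u\in v_n+N_n$,
and so $u\notin N_n$. As $M_{m_n}\sub N_n$, the vector $u$ lies in
no~$M_m$, a contradiction.
\end{proof}

\begin{rem}
The space $c_0(\K)$ is not a Dini space, as the modules
$\{h\colon|h(i)|\leq|\tau|\mbox{ for }i>n\}$ show; neither is $c_0(I)$ for
any infinite set~$I$. Over a discretely valued field, every Banach space is
isomorphic to some $c_0(I)$ \cite[Proposition~10.1]{Sch}. Infinite-dimensional
Dini spaces therefore exist precisely when the valuation is dense.
\end{rem}

\section{Implicit functions with values in rigid spaces}\label{seccx}
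Let $F$ be a rigid complex Fr\'echet space. Passing to a subsequence, we may
assume that all $\|\cdot\|_n$ are norms and that $b=a+1$ works in~(P). By
the Hahn--Banach theorem, for all $a$ and $c$ there is then $C=C(a,c)$ such
that
\begin{equation}\label{closure}
U_{a+1}\ \mbox{ lies in the $\|\cdot\|_a$-closure of }\ CU_c .
\end{equation}
Call an operator $B$ \emph{$a$-bounded} if $\|B\|_{m,a}<\infty$ for
all~$m$. For such $B$, (\ref{closure}) gives
\begin{equation}\label{lower}
\|B\|_{m,a+1}\leq C(a,c)\,\|B\|_{m,c}.
\end{equation}
We shall rewrite $f(p,y)=w$ as a fixed point equation and solve it in a
Banach space~$F_j$. The main difficulty is to show that the fixed point
lies in~$F$.

\subsection*{Extension of holomorphic maps}
Part~(b) of the next lemma is the step which has no real analogue. Its point
is that the radius of convergence is the same for all norms $\|\cdot\|_m$.

\begin{la}\label{extend}
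Let $V:=\{y\in F\colon\|y\|_a<r\}$, and let $h\colon V\to F$ be a
holomorphic map such that $y\mapsto\|h'(y)\|_{m,a}$ is locally bounded for
each~$m$. Let $h_n$ be the $n$-homogeneous term of the Taylor series of $h$
at $y_1\in V$, and $\check h_n$ the associated symmetric $n$-linear map.
\begin{itemize}
\item[\rm(a)] If $y_1+\ve U_c\sub V$ and $\|h\|_m\leq M$ on this set, then
\[
\|\check h_n(u_1,\ldots,u_n)\|_m\leq MA^n\|u_1\|_{a+1}\cdots\|u_n\|_{a+1},
\quad\mbox{where } A:=eC(a,c)/\ve .
\]
\item[\rm(b)] If $y_1=0$, then each $h_n$ extends to a continuous polynomial
$F_{a+2}\to F$, and $\sum_nh_n(z)$ converges in $F$ for all $z\in F_{a+2}$
with $\|z\|_{a+2}<r$.
\end{itemize}
\end{la}
\begin{proof}
(a) For $u,y\in F$, $n\geq1$ and small $\rho>0$,
\[
n\,\check h_n(u,y,\ldots,y)=\frac1{2\pi i}\int_{|\zeta|=\rho}
\zeta^{-n}h'(y_1+\zeta y)u\;d\zeta .
\]
Since $\|h'\|_{m,a}$ is bounded on the compact circle, this expression is
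$\|\cdot\|_a$-continuous in~$u$. By polarization, $\check h_n$ is
$\|\cdot\|_a$-continuous in each variable separately. The Cauchy estimates
and the polarization inequality give $\|\check h_n\|_m\leq M(e/\ve)^n$ on
$(U_c)^n$. Now apply (\ref{closure}) to one variable after the other.

(b) As $h$ is continuous, (a) applies for each $m$, with constants
depending on~$m$. Hence $h_n$ extends to a continuous polynomial from
$X:=F_{a+1}$ to $F$, and
\begin{equation}\label{growth}
\|h_n(x)\|_m\leq M_m(A_m\|x\|_{a+1})^n\quad\mbox{for $x\in X$.}
\end{equation}
Let $x\in X$ be the image of $z$. By (\ref{closure}), $x$ lies in the
closure in $X$ of $rC(a+1,c)U_c$, for every~$c$. Choose $c_i\to\infty$ so
slowly that $C(a+1,c_i)\leq i$ for large~$i$. We then find $b_i\in F$ with
$\|b_i-x\|_{a+1}\leq e^{-i^2}$ and, for large $i$, $\|b_i\|_{c_i}\leq ri$.
The series
\[
\gamma(\zeta):=b_0+\sum_{i\geq1}(b_i-b_{i-1})\zeta^i
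\]
defines an entire function $\C\to X$ with $\gamma(1)=x$. For $|\zeta|<1$,
it converges in $F$, so that $\gamma(\zeta)\in F$.

Fix $m$, and choose $\kappa<1$ with $\|x\|_{a+1}<\kappa r$. The functions
$v_n(\zeta):=\|h_n(\gamma(\zeta))\|_m^{1/n}$ are subharmonic on $\C$, and
locally uniformly bounded by (\ref{growth}). By Fatou's lemma,
$v:=\limsup_nv_n$ is at most its mean value on any disc centered at the
point in question. If $|\zeta|<1$ and $\zeta$ is close to~$1$, then
$\kappa^{-1}\gamma(\zeta)\in V$. The Taylor series of $h$ converges at this
point, whence $v(\zeta)\leq\kappa$.

Put $s_\rho:=\max\{\kappa,\sup_{|\zeta-1|<\rho}v(\zeta)\}$ and
$s:=\lim_{\rho\to0}s_\rho<\infty$. If $\rho$ is small and $\zeta$ is
sufficiently close to $1$, then at least a third of the area of the disc of
radius $\rho$ around $\zeta$ lies in the unit disc. Hence
$v(\zeta)\leq\frac13\kappa+\frac23s_{2\rho}$. It follows that
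$s\leq\frac13\kappa+\frac23s$, that is, $s\leq\kappa$. In particular
$v(1)<1$, and so $\sum_n\|h_n(x)\|_m<\infty$.
\end{proof}

\subsection*{Continuous families of operators}
If $F$ is not normable, then $\id_F$ is not $a$-bounded for any $a$, so the
decomposition in (S) is unique. We need it to be locally uniform in families.

\begin{la}\label{family}
Assume that $F$ is not normable. Let $Z$ be a topological space, and let
$T_z=\mu(z)\id_F+B_z$, $z\in Z$, be operators decomposed as in~{\rm(S)},
such that $(z,u)\mapsto T_zu$ is continuous. Then each $z_0\in Z$ has an
open neighborhood $N$ with the following properties.
\begin{itemize}
\item[\rm(a)] There is $a$ such that $z\mapsto\|B_z\|_{m,a}$ is locally
bounded on $N$ for each~$m$.
\item[\rm(b)] On $N$, $\mu$ is a locally uniform limit of functions
$z\mapsto\ell_i(T_zv_i)$, with $\ell_i\in F'$ and $v_i\in F$.
\end{itemize}
\end{la}
\begin{proof}
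We use Grothendieck's factorization theorem \cite[24.33]{MV}. It states
that if a continuous linear map from a Fr\'echet space to a locally convex
space takes values in a union of countably many continuously embedded
Fr\'echet spaces, then it maps continuously into one of them.

Let $G_a$ be the Fr\'echet space of operators $\mu\id_F+B$ with $B$
$a$-bounded, with the seminorms $|\mu|$ and $\|B\|_{m,a}$. It embeds
continuously into $\cL(F)$, equipped with pointwise convergence, and
$\cL(F)=\bigcup_aG_a$ by~(S). For an equicontinuous sequence $(S_n)$, apply
the factorization theorem to the map $\ell^1\to\cL(F)$,
$(c_n)\mapsto\sum c_nS_n$. This shows that $(S_n)$ is a bounded sequence in
some~$G_a$.

By continuity, there are open neighborhoods
$N_1\supseteq N_2\supseteq\cdots$ of $z_0$ and indices $c_n$ such that
$\|T_z\|_{n,c_n}$ is bounded on~$N_n$. For any choice of $z_n\in N_n$, the
sequence $(T_{z_n})$ is therefore equicontinuous, and hence bounded in
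some~$G_a$. Consequently there is $n$ such that, for all $z\in N:=N_n$, we
have $|\mu(z)|\leq n$ and $B_z$ is $n$-bounded. Otherwise we could choose a
violating $z_n\in N_n$ for every~$n$.

Given $z_1\in N$ and $m$, there is $c\geq m$ such that $\|T_z\|_{m,c}$, and
hence $\|B_z\|_{m,c}$, is bounded near~$z_1$. By (\ref{lower}), assertion
(a) holds with $a:=n+1$.

Since $F$ is not normable, there are $m$ and $v_i\in F$ with $\|v_i\|_m=1$
and $\|v_i\|_a\to0$. Choose $\ell_i$ with $|\ell_i|\leq\|\cdot\|_m$ and
$\ell_i(v_i)=1$. Then
$|\ell_i(T_zv_i)-\mu(z)|\leq\|B_z\|_{m,a}\|v_i\|_a$, which proves~(b).
\end{proof}

\subsection*{Proof of Theorem A, third row}
We may assume that $y_0=0$, $f(p_0,0)=0$ and $f_{p_0}'(0)=\id_F$. Put
$g_p(y):=y-f_p(y)$, and write
\[
g_p'(y)=\mu(p,y)\id_F+B_{p,y}
\]
as in (S); if $F$ is normable, take $\mu:=0$. Then $\mu(p_0,0)=0$. By
Lemma~\ref{family}, after shrinking $P$ and $V$ and enlarging $a$, we may
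assume the following. The set $V$ is $\{y\colon\|y\|_a<r\}$. The function
$\mu$ is continuous, holomorphic in $y$, and $|\mu|\leq\frac14$. For each
$m$, the function $\|B_{p,y}\|_{m,a}$ is locally bounded on $P\times V$.

\medskip\noindent
\emph{Step 1: The fixed point equation.} For $w\in F$, define
\[
\Theta_{p,w}(y):=\frac{w+g_p(y)-\mu(p,y)y}{1-\mu(p,y)} .
\]
This is continuous in $(p,w,y)$ and holomorphic in $y$. Writing $\mu'$ for
the differential of $\mu(p,\cdot)$ at~$y$, we have
\begin{align}
f_p(y)-w&=(1-\mu(p,y))\,(y-\Theta_{p,w}(y)),\label{fixeq}\\
\Theta_{p,w}'(y)u&=\frac{B_{p,y}u+(\mu'u)\,(\Theta_{p,w}(y)-y)}{1-\mu(p,y)}.
\label{dtheta}
\end{align}
The Cauchy estimates give $|\mu'u|\leq\|u\|_a/(r-\|y\|_a)$. Hence
$\|\Theta'_{p,w}(y)\|_{m,a}$ is locally bounded, and Lemma~\ref{extend}
applies to each $\Theta_{p,w}$.

Put $j:=a+2$. We claim that
\begin{equation}\label{small}
\|\Theta_{p,w}(0)\|_j\to0\quad\mbox{and}\quad
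\|\Theta'_{p,w}(0)\|_{j,j}\to0\quad\mbox{as $(p,w)\to(p_0,0)$.}
\end{equation}
The first assertion holds by continuity. By \ref{facts}\,(c) and the Cauchy
estimates, there is $c\geq j$ such that
$\|g_p'(0)\|_{j,c}=\|g_p'(0)-g_{p_0}'(0)\|_{j,c}\to0$. Since also
$\mu(p,0)\to0$, we get $\|B_{p,0}\|_{j,c}\to0$. Hence
$\|B_{p,0}\|_{j,j}\to0$ by (\ref{lower}), and the second assertion follows
from~(\ref{dtheta}).

\medskip\noindent
\emph{Step 2: Existence and uniqueness.} By continuity, there are $\ve$ and
$c$ such that $\|\Theta_{p,w}\|_j\leq1$ on $\ve U_c\sub V$ for all $(p,w)$
near $(p_0,0)$. By Lemma~\ref{extend}\,(a), the $n$-linear Taylor
coefficients of $\Theta_{p,w}$ at $0$ have norm at most $A^n$ as maps
$(F_j)^n\to F_j$, with $A$ independent of $(p,w)$.

Choose $0<\delta<\min\{r,1/A\}$ with
$\sum_{n\geq2}nA^n\delta^{n-1}\leq\frac14$. By (\ref{small}), there is an
open neighborhood $W$ of $(p_0,0)$ on which these bounds hold and
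\[
\|\Theta_{p,w}(0)\|_j<\delta/2,\qquad
\|\Theta'_{p,w}(0)\|_{j,j}\leq1/4 .
\]
For $(p,w)\in W$, the Taylor series thus defines a $\frac12$-contraction of
the closed $\delta$-ball of $F_j$ into the open $\delta$-ball, which agrees
with $\Theta_{p,w}$ at points of~$F$. It has a unique fixed point. By
Lemma~\ref{extend}\,(b), all its values lie in $F$, and hence so does the
fixed point. By (\ref{fixeq}), the equation $f_p(y)=w$ therefore has
exactly one solution $y=\psi(p,w)\in F$ with $\|y\|_j<\delta$. So $\xi$ maps
the open set
\[
\Omega:=\{(p,y)\colon\|y\|_j<\delta,\ (p,f(p,y))\in W\}
\]
bijectively onto~$W$.

\medskip\noindent
\emph{Step 3: Regularity.} Fix $(p_1,w_1)\in W$ and $m\geq j$, and put
$y_1:=\psi(p_1,w_1)$. Apply Lemma~\ref{extend}\,(a) at $y_1$, with $\ve$,
$c$ and $M$ independent of $(p,w)$ near $(p_1,w_1)$. It gives $L$ such that
\begin{equation}\label{lipm}
\|\Theta_{p,w}(y)-\Theta_{p,w}(y')\|_m\leq L\|y-y'\|_j
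\end{equation}
for all $(p,w)$ near $(p_1,w_1)$ and all $y,y'$ in a fixed
$\|\cdot\|_j$-ball around~$y_1$. As $(p,w)\to(p_1,w_1)$, the contraction
property yields
\[
\|\psi(p,w)-y_1\|_j\leq2\|\Theta_{p,w}(y_1)-y_1\|_j\to0 .
\]
Then (\ref{lipm}) yields
\[
\|\psi(p,w)-y_1\|_m\leq L\|\psi(p,w)-y_1\|_j+\|\Theta_{p,w}(y_1)-y_1\|_m\to0 .
\]
Hence $\psi$ is continuous. For $y:=\psi(p,w)$ and $y':=\psi(p,w')$, we have
\[
y-y'=\Theta_{p,w}(y)-\Theta_{p,w}(y')+\frac{w-w'}{1-\mu(p,y')} .
\]
This gives first $\|y-y'\|_j\leq\frac83\|w-w'\|_j$, and then, near
$(p_1,w_1)$, $\|y-y'\|_m\leq(\frac83L+\frac43)\|w-w'\|_m$. Thus condition
(ii) of Proposition~\ref{crit} holds.

Finally, let $(p,y)\in\Omega$, $w:=f_p(y)$ and $D:=\Theta_{p,w}'(y)$. By
(\ref{fixeq}), $f_p'(y)=(1-\mu(p,y))(\id_F-D)$. Since
$\|D\|_{j,j}\leq\frac12$ and $D$ is $j$-bounded, we have
$\|D^nu\|_m\leq2^{1-n}\|D\|_{m,j}\|u\|_j$ for $n\geq1$. So $\sum_nD^nu$
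converges in $F$ for each $u$, and $f_p'(y)$ is surjective. By
Proposition~\ref{crit}, $\psi$ is~$C^k$.\Punkt

\section{Necessity of the hypotheses}\label{secnec}
In this section, $\K$ is $\R$ or ultrametric.

\subsection*{Non-normable spaces}
We construct an equation whose only possible solution lies in a completion
of $F$, but not in~$F$. The use of a missing point of an incomplete norm
goes back to Bessaga~\cite{Bes}. First we need cut-off functions.

\begin{la}\label{bump}
Let $H$ be a real Hilbert space or an ultrametric normed space. There is a
smooth Lipschitz function $\chi\colon H\to\K$ with $\chi(0)=1$ and $\chi=0$
outside $\wb B_1$, such that each $\chi^{[k]}$ is bounded on bounded sets.
\end{la}
\begin{proof}
In the real case, take a smooth cut-off function of $\|h\|^2$. The class of
functions all of whose Fr\'echet derivatives are bounded on bounded sets is
stable under $\phi\mapsto\phi^{[1]}$, because
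$\phi^{[1]}(x,h,t)=\int_0^1\phi'(x+sth)h\,ds$.

In the ultrametric case, let $\chi$ be the characteristic function of
$\wb B_1$. Let ${\cal B}_k$ be the class of $C^k$-maps $\phi$ between open
subsets of normed spaces for which $\phi,\phi^{[1]},\ldots,\phi^{[k]}$ are
bounded on bounded sets. It contains the continuous polynomials and, by the
Chain Rule, is closed under composition. We show by induction on $k$ that it
contains
\begin{itemize}
\item $\iota(t):=1/t$ on $\{t\colon|t|\geq\delta\}$, for each $\delta>0$;
\item each bounded function $\phi$ on a normed space which is constant on
all balls of some fixed radius~$\rho$.
\end{itemize}
The case $k=0$ is clear. For the step, note that
$\iota^{[1]}(x,h,t)=-h\,\iota(x)\iota(x+th)$. Given $R>0$, put
$\delta:=\min\{1,\rho/R\}$, and let $c$ be the characteristic function of
$\{t\colon|t|\geq\delta\}$. For $\|h\|\leq R$,
\[
\phi^{[1]}(x,h,t)=(\phi(x+th)-\phi(x))\;\iota\big(c(t)t+1-c(t)\big).
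\]
Both right hand sides are in ${\cal B}_{k-1}$ by induction. This suffices,
since the values of $\phi^{[k]}$ on a bounded set depend only on the
restriction of $\phi^{[1]}$ to a ball.
\end{proof}

\begin{prop}\label{nonnorm}
Let $F$ be a non-normable Fr\'echet space. If $\K=\R$, assume that $F$ is
separable, or fails~{\rm(P)}, or has no continuous norm. Then there is a
smooth map $\phi\colon F\to F$ with $\phi(0)=0$ and $\phi'(0)=\id_F$ for
which one of the following holds:
\begin{itemize}
\item[\rm(i)] $0$ is not an isolated zero of $\phi$;
\item[\rm(ii)] there is $w\in F$ such that $\tau^jw\notin\phi(F)$ for all
$j\in\N$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose first that $F$ has no continuous norm. Passing to a subsequence of
the seminorms, we find $v_j$ with $\|v_j\|_j=0\neq\|v_j\|_{j+1}$. In
$F_{j+1}$, the vectors $v_1,\ldots,v_j$ are linearly independent and the
later $v_i$ vanish. Hence there is a smooth function $\chi_j\colon F\to\K$
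with $\chi_j(v_i)=\delta_{ij}$, $\chi_j(0)=0$ and $\chi_j'(0)=0$: take the
square of a functional if $\K=\R$, and the characteristic function of a
small $\|\cdot\|_{j+1}$-ball otherwise. The map
$\phi(y):=y-\sum_j\chi_j(y)v_j$ is smooth, since each seminorm annihilates
almost all terms. It vanishes at the points $v_j\to0$, so (i) holds.

Now assume that $\|\cdot\|_1$ is a norm. We claim that there is a continuous
linear map $\pi\colon F\to H$ to a real Hilbert space, resp., an ultrametric
Banach space, such that $F/\ker\pi$ is not normable. In the ultrametric
case, take $H:=F_1$. In the real case, put
$\pi(y):=(2^{-i}\ell_i(y))_i\in\ell^2$ for an equicontinuous sequence of
functionals $\ell_i$, chosen as follows. If $F$ is separable, let the
$\ell_i$ separate points. If (P) fails at the index $a$, choose them of
$\|\cdot\|_a^*$-norm~$1$ and such that, for each $b\geq a$, the ratios
$\|\ell_i\|_b^*/\|\ell_i\|_c^*$ are unbounded for some~$c$. Then no $U_b$
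has bounded image in $F/\ker\pi$. This proves the claim. After renumbering
the norms and rescaling, $\|\pi(y)\|\leq\|y\|_1$.

Let $\pi_j\colon F_j\to H$ be the continuous extension of $\pi$. Then
$\pi_j(F_j)\not\sub\pi(F)$. Otherwise, by the closed graph theorem, the
quotient map would extend to a continuous map $F_j\to F/\ker\pi$, and the
image of $U_j$ would be a bounded $0$-neighborhood. Write an element of
$F_j\setminus\pi_j^{-1}(\pi(F))$ as a rapidly convergent series of elements
of $F$, and drop the first term. For any prescribed $\ve_{j,n}>0$ with
$\sum_n\ve_{j,n}<\infty$, we thus find $v_{j,n}\in F$ with
\begin{equation}\label{missing}
\|v_{j,n}\|_j\leq\ve_{j,n}\qquad\mbox{and}\qquad
{\textstyle\sum_{n\geq1}}\,\pi(v_{j,n})\notin\pi(F).
\end{equation}

Fix $w\in F$ with $0<\|\pi(w)\|\leq1$, and put $d_j:=\|\pi(\tau^jw)\|$.
Choose $r_{j,n}\in\K^\times$ with $|r_{j,n}|\leq d_j/4$ and
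$\lim_nr_{j,n}=0$. Let $\chi$ be as in Lemma~\ref{bump}. There are constants
$C_{j,n}$ such that, for all $z\in H$ with $\|z\|\leq1$ and all
$0\leq k\leq j$, the map $(\chi((\cdot-z)/r_{j,n}))^{[k]}$ is bounded by
$C_{j,n}$ on the ball of radius $j$ in $H^{[k]}$. Take the $\ve_{j,n}$ so
small that
\[
\sum_n\ve_{j,n}\leq\frac{d_j}4,\qquad
\sum_nC_{j,n}\ve_{j,n}\leq2^{-j},\qquad
\Lip(\chi)\sum_{j,n}\frac{\ve_{j,n}}{|r_{j,n}|}\leq\frac12 .
\]
With $v_{j,n}$ as in (\ref{missing}), define
\[
z_j:=\pi(\tau^jw)+\sum_n\pi(v_{j,n}),\qquad
\chi_{j,n}(h):=\chi\Big(\frac{h-z_j}{r_{j,n}}\Big),\qquad
g_j:=\sum_n(\chi_{j,n}\circ\pi)\,v_{j,n}.
\]
Then $\|z_j\|\leq1$, and $\chi_{j,n}$ vanishes outside the shell
$\frac12d_j\leq\|h\|\leq\frac32d_j$. These shells are pairwise disjoint,
since $|\tau|\leq\frac14$.

As $z_j\notin\pi(F)$, the sum defining $g_j$ is locally finite on~$F$. So
$g_j$ is smooth, and it vanishes near~$0$. For $k\leq j$, we have
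$\|g_j^{[k]}\|_j\leq2^{-j}$ on the preimage in $F^{[k]}$ of the ball of
radius $j$ in $H^{[k]}$. Hence $\sum_jg_j^{[k]}$ converges locally uniformly
in every norm, for every~$k$. Therefore $\phi:=\id_F-\sum_jg_j$ is smooth,
with $\phi(0)=0$ and $\phi'(0)=\id_F$.

The map $G:=\sum_{j,n}\chi_{j,n}\,\pi(v_{j,n})$ is a $\frac12$-contraction
of~$H$. Since the shells are disjoint, $z_j=\pi(\tau^jw)+G(z_j)$. If
$\phi(y)=\tau^jw$, then $\pi(y)$ solves the same fixed point equation, and
so $\pi(y)=z_j$. This is impossible, and (ii) follows.
\end{proof}

\subsection*{Banach spaces and {\boldmath$C^1$}-maps}

\begin{prop}\label{realone}
Let $F$ be an infinite-dimensional real Banach space. There are $u_0\in F$
and a $C^1$-map $\phi\colon F\to F$ with $\phi(0)=0$ and $\phi'(0)=\id_F$
such that, for each $n$, the equation $\phi(y)=2^{-n}u_0$ has two solutions
of norm $O(2^{-n})$.
\end{prop}
\begin{proof}
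Choose $\ell_0\in F'$ and $u_0\in F$ with $\ell_0(u_0)=1$. By the
Josefson--Nissenzweig theorem \cite[Chapter~XII]{Die}, the dual of an
infinite-dimensional Banach space contains a weak$^*$ null sequence of unit
vectors. Applied to $\ker\ell_0$, it gives a bounded weak$^*$ null sequence
$\ell_n\in F'$ with $\ell_n(u_0)=0$, and a bounded sequence
$u_n\in\ker\ell_0$ with $\ell_n(u_n)=1$. Let $\theta$ be a smooth function
supported in $]\frac34,\frac32[$ with $\theta(1)=1$, and put
\[
g_n(y):=2\cdot4^{-n}\,\theta(2^n\ell_0(y))\sin(4^n\ell_n(y))\,u_n .
\]
The $g_n$ have disjoint supports, and
$\|g_n'(y)h\|\leq C(2^{-n}\|h\|+|\ell_n(h)|)$. So $\sum_ng_n'(y)h$
converges uniformly for $y\in F$ and $h$ in a compact set. By
\ref{facts}\,(b), $\phi:=\id_F-\sum_ng_n$ is $C^1$, and $\phi'(0)=\id_F$.
Finally,
\[
\phi(2^{-n}u_0+4^{-n}su_n)=2^{-n}u_0+4^{-n}(s-2\sin s)u_n,
\]
and $s-2\sin s$ has more than one zero.
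\end{proof}

\begin{prop}\label{nondini}
If an ultrametric Banach space $F$ is not a Dini space, then there is a
$C^1$-map $\phi\colon F\to F$ with $\phi(0)=0$ and $\phi'(y)=\id_F$ for all
$y$, for which $0$ is not an isolated zero.
\end{prop}
\begin{proof}
Let $M_1\sub M_2\sub\cdots$ be open $\bO$-submodules with union $F$, and let
$u_n\in\wb B_1\setminus M_n$. Replacing $M_n$ by $M_n\cap\wb B_n$, we may
assume that $M_n\sub\wb B_n$. For $t_n\in\K^\times$, the set
$A_n:=t_n(u_n+M_n)$ is open and closed, omits $0$, and lies in
$\wb B_{n|t_n|}$. If $t_n\to0$ fast enough, the $A_n$ are therefore pairwise
disjoint and accumulate only at~$0$. The map
$g:=\sum_n\one_{A_n}t_nu_n$ is continuous, and locally constant off~$0$.

We show that $g^{]1[}(y,h,t)\to0$ as $(y,h,t)\to(0,h_1,0)$. Given
$s\in\K^\times$, choose $N$ with $h_1\in sM_N$. Eventually $h\in sM_N$, and
neither $y$ nor $y+th$ lies in any $A_n$ with $n<N$. For $n\geq N$,
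\begin{equation}\label{jump}
\one_{A_n}(y+th)\neq\one_{A_n}(y)\ \Longrightarrow\ th\notin t_nM_n
\ \Longrightarrow\ |t_n|<|ts| ,
\end{equation}
because $th\in tsM_n$. Hence $\|g^{]1[}(y,h,t)\|\leq|s|$. So $g$ is $C^1$
with $g'=0$, and $\phi:=\id_F-g$ vanishes at each $t_nu_n$.
\end{proof}

The last example shows that metrizability of $E$ is needed in the fourth row
of Theorem~A.

\begin{prop}\label{nonmetr}
If $F$ is an infinite-dimensional ultrametric Banach space, then some
locally convex space $E$ is not admissible for $(F,1)$.
\end{prop}
\begin{proof}
Let $I$ be the set of finite subsets of $F$, directed by inclusion. For
$S\in I$, write $\#S$ for its cardinality, and put
$M_S:=\Span S+\wb B_{|\tau|/2}$. By Riesz's lemma, there is
$u_S\in\wb B_1\setminus M_S$. Put $r_S:=\tau^{\#S}$, $t_S:=r_S^2$ and
$A_S:=t_S(u_S+M_S)$.

Let $E:=\K^{(I)}$, with basis $(e_S)$ and the directed family of norms
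\[
\eta_T(p):=\max\Big\{\max_{S\supseteq T}|p_S|,\
\max_{S\not\supseteq T}|p_S/r_S|\Big\},\qquad T\in I .
\]
The balls $B_S:=\{p\colon\eta_\emptyset(p-r_Se_S)<|r_S|\}$ are pairwise
disjoint, and $\eta_T\geq1$ on $B_S$ unless $S\supseteq T$. Define
\[
g(p,y):=\sum_{S\in I}\one_{B_S}(p)\,\one_{A_S}(y)\,t_Su_S .
\]
For $p\neq0$, the open $\eta_\emptyset$-ball of radius $\eta_\emptyset(p)$
around $p$ either equals some $B_S$ or meets none. So $g$ is locally constant
where $p\neq0$. It is continuous, since $\|g(p,y)\|\leq\eta_\emptyset(p)^2$.

Let $((p,y),(q,h),t)$ tend to $((0,y_1),(q_1,h_1),0)$, with $t\neq0$. Given
$s\in\K^\times$, choose $T\ni h_1$ with $|r_T|\leq|s|$. Eventually
$\eta_T(p)<1$ and $\eta_T(p+tq)<1$, so that only terms with $S\supseteq T$
matter. Eventually also $h\in h_1+s\wb B_{|\tau|/2}\sub sM_S$ for all
these~$S$. If the term with index $S$ has different values at $(p,y)$ and
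$(p+tq,y+th)$, then either $|r_S|\leq|t|\eta_\emptyset(q)$, or
$|t_S|<|ts|$ as in~(\ref{jump}). Hence
$\|g^{]1[}\|\leq|s|\max\{1,\eta_\emptyset(q)\}$, and $g$ is~$C^1$.

Put $f(p,y):=y-g(p,y)$, so that $f_0=\id_F$. For $p=r_Se_S$, both $0$ and
$t_Su_S$ are zeros of~$f_p$. Since the net $(r_Se_S,t_Su_S)$ converges to
$(0,0)$, the zero set of $f$ is not a graph near $(0,0)$.
\end{proof}

\noindent{\bf Proof of Theorem B.}
All conditions are sufficient by Theorem~A. If $F$ is not normable, take
$\phi$ from Proposition~\ref{nonnorm}, and put $f(p,y):=\phi(y)$ in
case~(i) and $f(p,y):=\phi(y)-pw$ in case~(ii). This shows that $E=\K$ is
not admissible for any~$k$, and proves~(a). For a Banach space $F$, the
necessity in~(b) follows in the same way from Propositions~\ref{realone}
and~\ref{nondini}. Part~(c) follows from (b) in the real case, and from (b)
and Proposition~\ref{nonmetr} in the ultrametric case.\Punkt

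\section{Almost isometric differentials without injectivity}\label{sechilb}
Now $\K=\R$. We start from a projection with one-dimensional kernel. At each
step, a small and rapidly oscillating perturbation turns the kernel of the
differential towards a new direction. In the limit the kernel disappears,
but the fibers survive. The perturbations are the spirals of
Nash~\cite{Nas}.

\begin{la}\label{spiral}
Let $Z$ be a finite-dimensional Euclidean space, $\kappa\colon Z\to Z$ a
smooth map with $\|\kappa\|=1$ and bounded derivative, and $\delta>0$. Then
there are a finite-dimensional Euclidean space $Z'$ and smooth maps
$g,\nu\colon Z\to Z'$ such that $\|\nu\|=1$, $\nu$ has bounded derivative,
and
\[
\|g(x)\|\leq\delta,\qquad
\|g'(x)h-\langle\kappa(x),h\rangle\nu(x)\|\leq\delta\|h\|
\qquad\mbox{for all $x,h\in Z$.}
\]
\end{la}
\begin{proof}
Choose unit vectors $e_1,\ldots,e_N\in Z$ and smooth functions $\alpha_l$ on
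the unit sphere such that $\sum_l\alpha_l^2=1$ and $\alpha_l$ vanishes at
distance $\geq\delta/2$ from~$e_l$. Let $Z':=\C^N$, regarded as a real
space, and put
\[
g(x):=\lambda^{-1}\big(\alpha_l(\kappa(x))\,
e^{i\lambda\langle e_l,x\rangle}\big)_{l\leq N},\qquad
\nu(x):=i\lambda\, g(x).
\]
Then $\|\nu\|=1$, $\|g\|=1/\lambda$, and $\nu'$ is bounded. Uniformly
in~$x$,
\[
g'(x)h-\langle\kappa(x),h\rangle\nu(x)
=\big(\langle e_l-\kappa(x),h\rangle\,\nu_l(x)\big)_{l\leq N}
+O(\|h\|/\lambda).
\]
The first term has norm at most $\delta\|h\|/2$. Now take $\lambda$ large.
\end{proof}

\noindent{\bf Proof of Theorem C.}
Choose $\delta\in\;]0,1[$ and $\theta\in\;]0,\pi/4]$ such that
$1/\cos\theta+\delta$ and $1/(1-\delta)$ are at most $1+\ve$. Put
$H_0:=\R$ and $\kappa_0:=\nu_0:=1$. Suppose that a unit vector field
$\kappa_{n-1}$ on $H_0\oplus\cdots\oplus H_{n-1}$ has been defined.
Lemma~\ref{spiral}, applied with $2^{-n}\delta$, gives a space $H_n$ and
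$H_n$-valued maps $g_n$ and $\nu_n$. Put
\[
\kappa_n:=\cos\theta\;\kappa_{n-1}+\sin\theta\;\nu_n,\qquad
m_n:=\cos\theta\;\nu_n-\sin\theta\;\kappa_{n-1}.
\]
Then $\kappa_n$, regarded as a field on $H_0\oplus\cdots\oplus H_n$, is
again a unit vector field with bounded derivative.

Let $X:=\bigoplus_{n\geq0}H_n$ and $Y:=\bigoplus_{n\geq1}H_n$ be the Hilbert
sums. Both are isometric to~$\ell^2$. Define $f\colon X\to Y$ by
\[
f(x)_n:=x_n-\tan\theta\;g_n(x_0,\ldots,x_{n-1}),\qquad n\geq1 .
\]
Since $\|g_n\|\leq2^{-n}$, the map $\Phi(x):=(x_0,f(x))$ is continuous. Its
inverse is found by solving for $x_1,x_2,\ldots$ in turn, and is continuous
by the same bound. So $\Phi$ is a homeomorphism $X\to\R\times Y$.

The recursion for $\kappa_n$ gives
$|\langle\kappa_n(x),h\rangle|\leq\sum_{l\leq n}(\cos\theta)^{n-l}\|h_l\|$.
The right hand side is an $\ell^2$-sequence in $n$ which depends
continuously on $h\in X$. Hence the termwise derivative of $f$ in the
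direction $h$ converges uniformly for $x\in X$ and $h$ in a compact set. By
\ref{facts}\,(b), $f$ is~$C^1$. Moreover, $\|f'(x)-T_x\|\leq\delta$, where
\[
(T_xh)_n:=h_n-\tan\theta\,\langle\kappa_{n-1}(x),h\rangle\,\nu_n(x).
\]

Fix $x$, and let $N$ be the closed span of the orthonormal vectors
$\nu_0,\nu_1,\ldots$ at~$x$. For each $n$, the vectors
$m_1,\ldots,m_n,\kappa_n$ form an orthonormal basis of
$\Span\{\nu_0,\ldots,\nu_n\}$. For each $l$, we have
$\langle\kappa_n,\nu_l\rangle\to0$ as $n\to\infty$. Hence $(m_n)_{n\geq1}$
is an orthonormal basis of~$N$. The operator $T_x$ is the identity on
$N^\perp\sub Y$, and
\[
T_xh=\frac1{\cos\theta}\sum_{n\geq1}\langle m_n,h\rangle\,\nu_n
\qquad\mbox{for $h\in N$.}
\]
Thus $T_x\colon X\to Y$ is bijective, with
$\|h\|\leq\|T_xh\|\leq\|h\|/\cos\theta$. It follows that $f'(x)$ is
invertible, with $\|f'(x)\|\leq1/\cos\theta+\delta$ and
$\|f'(x)^{-1}\|\leq1/(1-\delta)$.\Punkt

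\begin{rem}
Every continuous function $s\colon Y\to\R$ gives a continuous right inverse
$y\mapsto\Phi^{-1}(s(y),y)$ of~$f$. Hence the uniform Fr\'echet
differentiability assumed for the uniqueness of right inverses in
\cite[Theorem~2]{ES} cannot be replaced by the $C^1_c$-property.
\end{rem}

\end{document}
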